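# A complete dichotomy for Subset Vertex Cover on H-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph $G$ and a set $T$ of terminals, Subset Vertex Cover asks for a smallest vertex set that covers all edges incident with $T$. We prove that on $H$-free graphs this problem, with or without weights, is polynomial-time solvable if $H$ is an induced subgraph of $sP_2+P_6$ for some $s$, and NP-complete otherwise. This settles every case left open by Brettell, Oostveen, Pandey, Paulusma, Rauch and van Leeuwen. We also reduce Maximum Weight Independent Set on $(H+sP_2)$-free graphs to the same problem on $H$-free graphs in polynomial time, for every forest $H$ of paths and subdivided claws. Earlier general reductions took quasi-polynomial time.

## 1. Introduction

Let $G=(V,E)$ be a graph and let $T\subseteq V$. A *$T$-vertex cover* is a vertex set that contains an end of every edge incident with $T$. Subset Vertex Cover (SVC) asks for a smallest one. Weighted SVC asks for one of minimum weight, given non-negative rational vertex weights. For $T=V$ this is the complement of Maximum Weight Independent Set (MWIS).

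A graph is *$H$-free* if it has no induced copy of $H$. We write $P_t$ for the path on $t$ vertices, $+$ for disjoint union, and $sH$ for $s$ disjoint copies of $H$.

### Previous results

Brettell, Johnson, Paesani and Paulusma [4] introduced SVC and solved it on $(sP_1+P_4)$-free graphs. The best classification known to us is due to Brettell, Oostveen, Pandey, Paulusma, Rauch and van Leeuwen [6]. On $H$-free graphs, SVC is

- polynomial-time solvable if $H$ is an induced subgraph of $sP_1+P_4$, $sP_1+P_2+P_3$ or $sP_2$ for some $s$;
- NP-complete if $H$ contains a cycle, an induced claw or an induced $2P_3$.

This leaves four infinite families open:

- $rP_1+sP_2+P_3$ with $s\ge2$;
- $rP_1+sP_2+P_4$ with $s\ge1$;
- $rP_1+sP_2+P_5$;
- $rP_1+sP_2+P_6$.

Some of these cases are an obstacle already for $T=V$. MWIS is polynomial-time solvable on $P_6$-free graphs [11], fork-free graphs [13] and $sK_{1,3}$-free graphs [3]. The general tools for disconnected forbidden graphs, however, are quasi-polynomial.

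Gartland and Lokshtanov [9] reduce MWIS to the case of a connected forbidden graph with overhead $n^{O(\log^3 n)}$. Galby, de Lima, Munaro and Nikabadi [8] reduce $kH$-free graphs to $H$-free graphs with overhead $n^{O(\log n)}$; see also [15]. The resulting bound $n^{O(\log n)}$ is the best we know for MWIS on $(sP_2+P_6)$-free graphs. Even the case $P_2+P_4$ is listed as open in [3].

### New results

**Theorem 1.** *For every fixed $s\ge 0$, Weighted SVC is polynomial-time solvable on $(sP_2+P_6)$-free graphs. Consequently, for every graph $H$, both SVC and Weighted SVC on $H$-free graphs are polynomial-time solvable if $H$ is an induced subgraph of $sP_2+P_6$ for some $s$. Their decision versions are NP-complete otherwise.*

The algorithm is new; the hardness results are those of [6].

Call a vertex set $Z$ *nearly $H$-free* if deleting the isolated vertices of $G[Z]$ leaves an $H$-free graph. If $H$ has no isolated vertices, this just means that $G[Z]$ is $H$-free.

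**Theorem 2.** *Fix $s\ge0$ and a nonempty graph $H$ whose components are paths or subdivided claws. Given an $(H+sP_2)$-free graph $G$, one can compute in polynomial time a family of nearly $H$-free sets such that every independent set of $G$ is contained in one of them.*

Solving MWIS on each member gives a polynomial-time reduction from $(H+sP_2)$-free graphs to $H$-free graphs. In particular, by [11, 13], MWIS is polynomial-time solvable on $(sP_2+P_6)$-free graphs and on $(sP_2+\text{fork})$-free graphs.

### Method and credit

Our starting point is the method of Brettell, Johnson and Paulusma [5] for weighted subset cycle transversals. They split the retained vertices into a constrained part, which contains the terminals, and an unconstrained part. The forbidden subgraph lets them control the *connectors* between the two parts with a constant number of guesses. A minimum-weight vertex cut then finishes the solution. They use SVC only as a subroutine on $P_4$-free and $3P_1$-free graphs, and do not study its classification.

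We follow the same plan. In our setting there can be arbitrarily many vertices adjacent to both parts. We show that constantly many guesses remove all of them, unless they contain a configuration that we call an *anchor* (Lemma 5). Once they are removed, one MWIS computation and one minimum cut give the optimum (Lemma 6).

A large anchor reduces the instance to a $P_6$-free graph (Lemma 3). In a $P_6$-free graph we recover the components of the optimum in stages, each time working in a region with no relevant anchor (Section 6).

Three other ideas are borrowed. Families covering all independent sets come from Lozin and Mosca [14] and from [8]. The blob graph comes from [10], and its use for assembling a solution from candidate components follows [1]. Modules were used to identify components in $P_6$-free graphs in [11].

## 2. Preliminaries

Let $n=|V|$. We identify vertex sets with the subgraphs they induce, and connected sets are nonempty. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Put $N[X]=X\cup N(X)$ and $N_X(v)=N(v)\cap X$.

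Two sets *touch* if they intersect or an edge joins them. Otherwise they are *anticomplete*; in particular, anticomplete sets are disjoint. A set $F$ *dominates* $X$ if every vertex of $X$ has a neighbour in $F$.

We use four published results.

**Fact A** (Grzesik, Klimošová, Pilipczuk and Pilipczuk [11, Theorems 1 and 2]). MWIS is polynomial-time solvable on $P_6$-free graphs. Moreover, given a $P_6$-free graph, one can compute in polynomial time a family $\mathcal B$ of vertex sets with the following property. For every maximal independent set $A$, there is a minimal chordal completion that adds no edge incident with $A$ and has all its maximal cliques in $\mathcal B$.

Extending an independent set to a maximal one and taking a clique tree gives the form we need: *for every independent set $A$, there is a tree decomposition whose bags belong to $\mathcal B$ and each contain at most one vertex of $A$.*

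**Fact B** (Ding, Seymour and Winkler [7]). Consider a finite hypergraph with nonempty edges. Let $\tau$ be the minimum size of a set meeting all edges, and let $\nu$ be the maximum number of pairwise disjoint edges. Let $\lambda$ be the largest $\ell\ge2$ for which there are $\ell$ edges such that any two share a vertex lying in none of the other $\ell-2$. Put $\lambda=2$ if there is no such $\ell$. Then $\tau$ is bounded by a function of $\nu$ and $\lambda$.

**Fact C** ([2, 16]). For fixed $s\ge1$, the maximal independent sets of an $sP_2$-free graph can be listed in polynomial time.

A *module* is a nonempty set $M$ such that every vertex outside $M$ is adjacent to all or none of $M$. It is *strong* if every module that meets it either contains it or is contained in it.

**Fact D** (Gallai's modular decomposition; see [12]). A graph has at most $2n$ strong modules, and they can be listed in polynomial time. Every connected module is either strong, or is partitioned into at least two strong modules that are pairwise completely adjacent.

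## 3. Anchors and the proof of Theorem 2

Let $A$ be an independent set and let $B$ be anticomplete to $A$. A **$k$-anchor for $(A,B)$** is an independent set of $k$ vertices $v_1,\dots,v_k\in N(A)$ such that the sets $N_{A\cup B}(v_i)$ are pairwise disjoint.

**Lemma 3.** *Fix $s\ge 0$ and a graph $H$ on $h\ge1$ vertices, and put $k=h+s$. Given an $(H+sP_2)$-free graph $G$, one can compute in polynomial time a family $\mathcal A(G)$ of nearly $H$-free sets with the following property. Whenever $(A,B)$ has a $k$-anchor, some member of $\mathcal A(G)$ contains $A\cup B$.*

*Proof.* For every sequence $a_1,v_1,\dots,a_k,v_k$ such that the edges $a_iv_i$ form an induced matching, include the set
$$Z=\{a_1,\dots,a_k\}\cup\{x\notin N[\{a_1,\dots,a_k\}] : x\text{ has at most one neighbour in }\{v_1,\dots,v_k\}\}.$$

The vertices $a_i$ are isolated in $G[Z]$, and no $v_i$ lies in $Z$. A copy of $H$ in $Z\setminus\{a_1,\dots,a_k\}$ would be adjacent to at most $h$ of the $v_i$. It would therefore be anticomplete to $s$ edges of the matching, which is impossible. So $Z$ is nearly $H$-free.

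Given an anchor $v_1,\dots,v_k$, choose $a_i\in N_A(v_i)$ for each $i$. The edges $a_iv_i$ form an induced matching. Every other vertex of $A\cup B$ is adjacent to no $a_i$ and to at most one $v_i$. Hence the corresponding set $Z$ contains $A\cup B$. ∎

**Proof of Theorem 2.** If $G$ is $H$-free, output $\{V\}$. Assume it is not, so $s\ge1$. Put $h=|V(H)|$ and $k=h+s$.

It suffices to cover the maximal independent sets $A$. Lemma 3 covers those for which $(A,\emptyset)$ has a $k$-anchor. Let $A$ be any other maximal independent set.

*Claim. There is a constant $\rho=\rho(H,s)$ such that every independent set $J_0$ disjoint from $A$ is dominated by at most $\rho$ vertices of $A$.*

Consider the hypergraph on $A$ with edges $N_A(v)$ for $v\in J_0$. These edges are nonempty because $A$ is maximal. We have $\nu<k$ because there is no $k$-anchor.

If $\lambda\ge3$, then $J_0\cup A$ contains an induced copy of the graph obtained from $K_\lambda$ by subdividing every edge once. We check that this graph contains an induced $H+sP_2$ when $\lambda\ge 2(h+2s)$.

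Properly 2-colour the forest $H+sP_2$ so that all vertices of degree 3 receive colour 1. Map the vertices of colour 1 to distinct branch vertices. A vertex of colour 2 has at most two neighbours. Complete their images to a pair using fresh branch vertices, and map the vertex to the subdivision vertex of that pair. This is an induced embedding.

Hence $\lambda<2(h+2s)$, and Fact B proves the claim.

Now choose an induced copy $X$ of $H$ that maximises $|A\setminus N[X]|$, and put $A'=A\setminus N[X]$. The graph $G-N[X]$ is $sP_2$-free. Let $J$ be a maximal independent set of this graph that contains $A'$. Then $J\cap A=A'$. By the claim, some $F\subseteq A$ with $|F|\le\rho$ dominates $J\setminus A$. Therefore
$$A'=J\setminus N(F).$$

Since $A$ is maximal, there is a vertex $a\in A\cap N[X]$. Put $A''=A'\cup\{a\}$ and $Z=V\setminus N(A'')$. Then $A\subseteq Z$, and the vertices of $A''$ are isolated in $G[Z]$. A copy $X'$ of $H$ in $Z\setminus A''$ would satisfy $A''\subseteq A\setminus N[X']$, contrary to the choice of $X$. So $Z$ is nearly $H$-free.

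The algorithm lists $\mathcal A(G)$ and all nearly $H$-free sets of the form
$$V\setminus N\big((J\setminus N(F))\cup\{a\}\big).$$
Here $J$ is a maximal independent set of $G-N[X]$ for some copy $X$ of $H$, the set $F$ has at most $\rho$ vertices, and $a\in V$. By Fact C this takes polynomial time. ∎

## 4. Removing the interface when there is no anchor

**Lemma 4.** *Let $G$ be $P_6$-free, let $v\in V$, and let $\emptyset\ne B_0\subseteq N(v)$. Let $S_1,A_1,\dots,S_m,A_m$ be vertex sets such that*

- *the sets $S_i\cup A_i$ are anticomplete to one another and to $\{v\}$;*
- *every $A_i$ is anticomplete to $B_0$;*
- *every vertex of $S_i$ has a neighbour in $A_i$ and a neighbour in $B_0$.*

*Then some vertex $b\in B_0$ dominates all but at most one of the sets $S_i$.*

*Proof.* Put $S=\bigcup_i S_i$. We first show:

$(*)$ If $b,b'\in B_0$, $x\in N_S(b)\setminus N_S(b')$ and $x'\in N_S(b')\setminus N_S(b)$, then $x$ and $x'$ lie in the same $S_i$.

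Suppose instead that $x\in S_i$ and $x'\in S_j$ with $i\ne j$. Take neighbours $a\in A_i$ of $x$ and $a'\in A_j$ of $x'$. If $b$ and $b'$ are adjacent, then $a,x,b,b',x',a'$ is an induced $P_6$. Otherwise $a,x,b,v,b',x'$ is one. This proves $(*)$.

Choose $b\in B_0$ with $|N_S(b)|$ maximum. Suppose that $b$ has non-neighbours $x_1\in S_i$ and $x_2\in S_j$ with $i\ne j$. Let $b_1,b_2\in B_0$ be adjacent to $x_1,x_2$, respectively.

By the choice of $b$, there is a vertex $y\in N_S(b)\setminus N_S(b_1)$. Applying $(*)$ to $y$ and $x_1$ gives $y\in S_i$. Thus $b_1$ is not adjacent to $x_2$, since otherwise $y$ and $x_2$ would violate $(*)$. Symmetrically, $b_2$ is not adjacent to $x_1$. Now $b_1,b_2,x_1,x_2$ violate $(*)$. ∎

**Lemma 5 (separation).** *Fix $s\ge0$ and $k\ge2$. Given an $(sP_2+P_6)$-free graph $G$, one can compute in polynomial time a family $\mathcal S_k(G)$ of $P_6$-free vertex sets with the following property.*

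*Let $A$ be independent and let $B$ be anticomplete to $A$. If $S\subseteq N(A)\cap N(B)$ contains no $k$-anchor for $(A,B)$, then some member of $\mathcal S_k(G)$ contains $A$ and is disjoint from $S$.*

*Proof.* Put $r=\max\{6,k\}$ and $m=\max\{s+6,2k\}$.

**The family.** Apply Theorem 2 with $H=P_6$. For each resulting set $Z_0$, compute the family $\mathcal B$ of Fact A for $G[Z_0]$. A *barrier* is a member of $\mathcal B$, or a set $(\beta\setminus\{a\})\cup N(a)$ with $a\in\beta\in\mathcal B$.

Include in $\mathcal S_k(G)$ every set obtained from $Z_0$ by deleting at most $2m$ barriers and the open neighbourhoods of at most $2rm$ vertices of $G$. This takes polynomial time, and all these sets are $P_6$-free.

**Setup.** Fix $A,B,S$ as in the statement, and choose $Z_0\supseteq A$. Take a rooted tree decomposition $(\mathcal T,\beta)$ of $G[Z_0]$ whose bags lie in $\mathcal B$ and each contain at most one vertex of $A$. Write $\mathcal T_t$ for the subtree rooted at $t$. Define
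$$\Omega_t=\begin{cases}\beta(t)&\text{if }\beta(t)\cap A=\emptyset,\\ (\beta(t)\setminus\{a\})\cup N(a)&\text{if }\beta(t)\cap A=\{a\}.\end{cases}$$

Each $\Omega_t$ is a barrier disjoint from $A$. Each $N(b)$ with $b\in B$ is also disjoint from $A$. It therefore suffices to cover $S_0=S\cap Z_0$ by at most $2m$ sets $\Omega_t$ and at most $2rm$ sets $N(b)$ with $b\in B$.

For $x\in S_0$, let $K_x=\{x\}\cup N_A(x)$, and choose a node $t_x$ whose bag contains $x$. The set $K_x$ is connected and lies in $Z_0$. If $x\notin\Omega_t$, then $K_x$ avoids $\beta(t)$, and in particular $t_x\ne t$. The separation property of tree decompositions gives:

$(**)$ If $x,x'\in S_0\setminus\Omega_t$ and $t_x,t_{x'}$ lie in different components of $\mathcal T-t$, then $K_x$ and $K_{x'}$ are anticomplete.

Call a subset of $S_0$ *light* if it is dominated by at most $r$ vertices of $B$, and *heavy* otherwise. The empty set is light.

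**Step 1: either the cover exists, or there are many separated heavy sets.** Start with $R=S_0$ and repeat the following. For each node $t$, let
$$R(t)=\{x\in R\setminus\Omega_t: t_x\in\mathcal T_t\}.$$
If $R(\mathrm{root})$ is light, stop. In this case $R$ is covered by $\Omega_{\mathrm{root}}$ and at most $r$ neighbourhoods of vertices of $B$.

Otherwise choose a deepest node $t$ with $R(t)$ heavy. Choose an inclusion-minimal set $C$ of children of $t$ for which
$$S'=\{x\in R(t):t_x\in\mathcal T_c\text{ for some }c\in C\}$$
is heavy. Such a set exists because $t_x\neq t$ for all $x\in R(t)$, and it is nonempty. Record $S'$ and replace $R$ by $R\setminus(S'\cup\Omega_t)$.

To cover the removed vertices, fix $c\in C$. The vertices $x\in S'$ with $t_x\notin\mathcal T_c$ form a light set, by the minimality of $C$. The other vertices of $S'$ lie in $\Omega_c\cup R(c)$, where $R(c)$ is taken before the update. This set $R(c)$ is light by the choice of $t$. So the removed vertices are covered by $\Omega_t$, $\Omega_c$ and at most $2r$ neighbourhoods of vertices of $B$.

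Every $x'$ that remains in $R$ satisfies $x'\notin\Omega_t$ and $t_{x'}\notin\bigcup_{c\in C}\mathcal T_c$. By $(**)$, $K_{x'}$ is anticomplete to $K_x$ for every $x\in S'$.

If the process stops with fewer than $m$ recorded sets, we have the required cover. Suppose instead that it records heavy sets $S_1,\dots,S_m$. Put $A_i=N(S_i)\cap A$. The $m$ *groups* $S_i\cup A_i$ are pairwise anticomplete. We derive a contradiction by constructing a $k$-anchor.

**Step 2: the graph $G_1$ induced by $B$ and the groups is $P_6$-free.** Suppose $X$ is an induced $P_6$ in $G_1$. At least $m-6\ge s$ groups are disjoint from $X$. In each such group, $S_i$ is heavy, so it has a vertex $x$ with no neighbour in $X\cap B$. An edge from $x$ to $A_i$ is then anticomplete to $X$. Taking $s$ such edges from different groups gives an induced $sP_2+P_6$, a contradiction.

**Step 3: constructing the anchor.** We choose $v_1,\dots,v_k$ one at a time. We maintain a set $F\subseteq B$, initially empty, and a set of *active* indices, initially $\{1,\dots,m\}$. After $j$ steps the following will hold:

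- $|F|\le j$, and at least $m-2j$ indices are active;
- if $\ell$ is active and a vertex of $S_\ell$ has a common neighbour in $B$ with one of $v_1,\dots,v_j$, then that vertex has a neighbour in $F$.

At step $j\le k$, choose an active index $i$ and deactivate it. As $S_i$ is heavy, it contains a vertex $v_j$ with no neighbour in $F$.

Apply Lemma 4 in $G_1$, with $v=v_j$, with $B_0=N_B(v_j)$, and with the sets $S_\ell\cap N(B_0)$ and $A_\ell$ for the active indices $\ell$. Add the resulting vertex $b$ to $F$, and deactivate the exceptional index if there is one. Both conditions are preserved.

The vertices $v_1,\dots,v_k$ lie in different groups. Hence they are pairwise non-adjacent and have pairwise disjoint neighbourhoods in $A$. By the second condition, their neighbourhoods in $B$ are also pairwise disjoint. They form a $k$-anchor in $S$, a contradiction. ∎

## 5. Finishing with a minimum cut

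Fix an instance $(G,T,w)$ of Weighted SVC. Call $X\subseteq V$ *feasible* if every vertex of $X\cap T$ is isolated in $G[X]$. Feasible sets are exactly the complements of $T$-vertex covers, so we seek a feasible set of maximum weight.

A connected feasible set is either a single terminal or a subset of $V\setminus T$. A union of pairwise anticomplete feasible sets is feasible.

Scale the weights to integers, and then replace the weight $w_i$ of the $i$-th vertex by $2^nw_i+2^{i-1}$. An optimum for the new weights is an optimum for the old ones. We may therefore assume that **weights are positive and distinct vertex sets have distinct weights**. Write $\operatorname{opt}(D)$ for the unique heaviest feasible subset of $D\subseteq V$.

For a feasible set $J\subseteq D$, define
$$\operatorname{cut}(J,D)=\operatorname{opt}\big((J\cap T)\cup(D\setminus T)\big).$$

This set can be computed in polynomial time. Since $J\cap T$ is independent, the feasible sets in question are the independent sets of the bipartite graph formed by the edges between $J\cap T$ and $D\setminus T$. Add a source adjacent to the first side and a sink adjacent to the second. The answer is the complement of a minimum-weight vertex cut between the source and the sink.

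**Lemma 6.** *Suppose that $\operatorname{opt}(D)=P\cup Q$, where $P$ and $Q$ are anticomplete and $Q\cap T=\emptyset$. Let $\mathcal Z$ be a family of connected feasible subsets of $D$ such that*

- *every component of $P$ belongs to $\mathcal Z$;*
- *no member of $\mathcal Z$ touches both $P$ and $Q$.*

*Let $J$ be the heaviest union of pairwise anticomplete members of $\mathcal Z$. Then $\operatorname{cut}(J,D)=\operatorname{opt}(D)$.*

*Proof.* Among the members forming $J$, let $J_1$ be the union of those that touch $Q$, and let $J_0$ be the union of the others.

The set $J_0\cup Q$ is a feasible subset of $D$, so $w(J_0)\le w(P)$. The members forming $J_1$ do not touch $P$. Thus $P\cup J_1$ is also a union of pairwise anticomplete members of $\mathcal Z$, and so $w(P)\le w(J_0)$.

Distinct sets have distinct weights, so $P=J_0$. Therefore
$$\operatorname{opt}(D)\subseteq (J\cap T)\cup(D\setminus T)\subseteq D,$$
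which proves the lemma. ∎

## 6. $P_6$-free graphs

Throughout this section $G$ is $P_6$-free and $I=\operatorname{opt}(V)$. The components of $G[I]$ are called *pieces*. A *connector* is a vertex outside $I$ with neighbours in at least two pieces. For a connector $u$, let $L(u)$ be the union of $\{u\}$ and all pieces in which $u$ has a neighbour.

Call $D\subseteq V$ *closed* if $N(D)\cap I=\emptyset$. We need four simple properties.

**(C1)** If $D$ is closed, then every piece is contained in $D$ or anticomplete to $D$. Hence $\operatorname{opt}(D)\cup(I\setminus D)$ is feasible, and so $\operatorname{opt}(D)=I\cap D$.

**(C2)** If $W$ is closed, then every component $Y$ of $G-N[W]$ is closed, because $N(Y)\subseteq N(W)$.

**(C3)** If $Y$ is closed and $I\cap Y\subseteq D\subseteq Y$, then $D$ is closed.

**(C4)** For every connector $u$, the set $L(u)$ is connected and closed. It is contained in every closed set that contains $u$.

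### 6.1 Finding a suitable region

**Lemma 7.** *Let $u$ be a connector with neighbours $x,x'$ in different pieces. Every component $Y$ of $G-N[L(u)]$ is a module of $G-N[\{u,x,x'\}]$.*

*Proof.* Suppose that some $z\notin Y\cup N[\{u,x,x'\}]$ has both a neighbour and a non-neighbour in $Y$. As $Y$ is connected, it has an edge $yy'$ such that $z$ is adjacent to $y$ but not to $y'$.

We have $z\in N(Y)\subseteq N(L(u))$, and $z$ is not adjacent to $u$. So $z$ has a neighbour in a piece $K\subseteq L(u)$. By symmetry, assume $x\notin K$.

Take a shortest path from $z$ to $u$ with interior in $K$. It has at least three vertices. Adding $y',y$ at the start and $x$ at the end gives an induced path on at least six vertices, a contradiction. ∎

Let $\mathcal H$ be a set of pieces. Two connectors $u_1,u_2$ form an *$\mathcal H$-pair* if $L(u_1)$ and $L(u_2)$ are anticomplete and each contains a member of $\mathcal H$.

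**Lemma 8.** *From $G$ alone, one can compute in polynomial time a family $\mathcal D$ of vertex sets with the following property. For every nonempty set $\mathcal H$ of pieces, some closed $D\in\mathcal D$ contains a member of $\mathcal H$ and contains no $\mathcal H$-pair.*

*Proof.* Let $\mathcal M$ consist of the empty set and all sets $M\cup\{q\}$, where $u,x,x',q\in V$ and $M$ is a strong module of $G-N[\{u,x,x'\}]$. We allow $q\in M$.

Let $\mathcal D$ consist of the members of $\mathcal M$ and all components of the graphs $G-N[W]$ with $W\in\mathcal M$. By Fact D, this family can be computed in polynomial time.

Fix $\mathcal H$. Call a set $X$ *good* if

1. $X$ is a component of $G-N[W]$ for some closed set $W$ that is connected or empty;
2. $X$ contains a member of $\mathcal H$;
3. some $D\in\mathcal D$ satisfies $I\cap X\subseteq D\subseteq X$.

A component of $G$ that contains a member of $\mathcal H$ is good. Choose an inclusion-minimal good set $X$, with corresponding sets $W$ and $D$. By (C2) and (C3), both $X$ and $D$ are closed. Also, $D$ contains a member of $\mathcal H$. It suffices to show that $X$ contains no $\mathcal H$-pair.

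Suppose that $u_1,u_2\in X$ form one. By (C4), $L(u_1)\cup L(u_2)\subseteq X$. Let $Y$ be the component of $G-N[L(u_1)]$ that contains $L(u_2)$. It is closed. We claim:

$(\dagger)$ For every disconnected set $K\subseteq Y$, there is a connected set $W'\in\mathcal M$ with $K\subseteq W'\subseteq Y$.

By Lemma 7, $Y$ is a connected module of one of the graphs used to define $\mathcal M$. If $Y$ is strong, take $W'=Y$. Otherwise, Fact D partitions $Y$ into at least two strong modules that are pairwise completely adjacent. A subset of $Y$ meeting two of these modules is connected, so $K$ lies in a single one, say $M$. Take $W'=M\cup\{q\}$ for any $q\in Y\setminus M$. This proves $(\dagger)$.

*Case 1: $Y\subseteq X$.* The set $I\cap Y$ is a union of pieces, and it includes at least two pieces from $L(u_2)$. So it is disconnected, and $(\dagger)$ shows that $Y$ satisfies condition 3. Condition 1 holds with the set $L(u_1)$, and condition 2 holds because $L(u_2)\subseteq Y$. Thus $Y$ is good. Since $u_1\in X\setminus Y$, this contradicts the minimality of $X$.

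*Case 2: $Y\not\subseteq X$.* The set $Y$ is connected and meets $X$, so it contains a vertex of $N(X)\subseteq N(W)$. In particular, $W$ is nonempty and hence connected. It is anticomplete to $L(u_1)\subseteq X$ and has a neighbour in $Y$. Therefore $W\subseteq Y$.

As $W$ is closed, it is anticomplete to $(I\cap Y)\setminus W$. The latter set is nonempty, since it contains $I\cap L(u_2)$. So $W\cup(I\cap Y)$ is disconnected. By $(\dagger)$, there is a connected $W'\in\mathcal M$ with
$$W\cup(I\cap Y)\subseteq W'\subseteq Y.$$
By (C3), $W'$ is closed.

Let $X'$ be the component of $G-N[W']$ that contains $L(u_1)$. It belongs to $\mathcal D$ and contains a member of $\mathcal H$, so it is good. It is connected, avoids $N[W]$ and meets $X$, so $X'\subseteq X$. However, it avoids the nonempty set $I\cap L(u_2)\subseteq W'\cap X$. This again contradicts minimality. ∎

### 6.2 Recovering the pieces

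Let $\mathcal F$ be a family of connected vertex sets. Its *blob graph* $G_{\mathcal F}$ has vertex set $\mathcal F$, and two distinct members are adjacent if they touch. A member $F$ has weight $w(F)$. The next observation is from [10]; we include its short proof.

**Lemma 9.** *The graph $G_{\mathcal F}$ is $P_6$-free.*

*Proof.* Suppose $F_1,\dots,F_6$ is an induced path. Take a shortest path from $F_1$ to $F_6$ in $G[F_1\cup\dots\cup F_6]$. Label each of its vertices with the index of a set containing it, giving the first vertex label 1 and the last vertex label 6. Consecutive labels differ by at most one. So this induced path of $G$ has at least six vertices, a contradiction. ∎

**Proposition 10.** *Weighted SVC is polynomial-time solvable on $P_6$-free graphs.*

*Proof.* Compute the family $\mathcal D$ of Lemma 8. We maintain a family $\mathcal F$ of connected feasible sets, which initially consists of all singletons. Perform $n$ rounds of the following form.

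> For each nonempty $D\in\mathcal D$:
>
> 1. Let $\widehat G$ be the blob graph of $\{F\in\mathcal F:F\subseteq D\}$. Compute $\mathcal S_2(\widehat G)$ by Lemma 5 with $s=0$.
> 2. For each $\mathcal Z\in\mathcal S_2(\widehat G)$, find a maximum-weight independent set of $\widehat G[\mathcal Z]$. Let $J$ be the union of its members, and compute $\operatorname{cut}(J,D)$.
> 3. Let $I_D$ be the heaviest of the sets $\operatorname{cut}(J,D)$ found in step 2.
>
> At the end of the round, add all components of all the sets $I_D$ to $\mathcal F$.

Finally, output the union of the members of a maximum-weight independent set of $G_{\mathcal F}$.

**Running time.** Only one set is kept for each $D$ in each round. Hence $|\mathcal F|\le n+n^2|\mathcal D|$ throughout. By Lemma 9, Lemma 5 and Fact A, the algorithm runs in polynomial time.

**Correctness.** The output is feasible, and it equals $I$ if all pieces belong to $\mathcal F$. There are at most $n$ pieces. So it suffices to show that each round adds a missing piece whenever one exists.

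Let $\mathcal H\ne\emptyset$ be the set of pieces missing from $\mathcal F$ at the start of a round. These pieces are not singletons, so they contain no terminals. Choose $D$ by Lemma 8. Let $Q$ be the union of the members of $\mathcal H$ contained in $D$, and let $P=(I\cap D)\setminus Q$. By (C1), $\operatorname{opt}(D)=P\cup Q$.

In the graph $\widehat G$ for this $D$, define
$$\widehat A=\{\text{components of }P\},\qquad \widehat B=\{\{q\}:q\in Q\},\qquad \widehat S=N(\widehat A)\cap N(\widehat B).$$
Then $\widehat A$ is independent and anticomplete to $\widehat B$. The set $\widehat S$ consists exactly of the vertices of $\widehat G$ that touch both $P$ and $Q$.

*Claim. $\widehat S$ contains no 2-anchor for $(\widehat A,\widehat B)$.*

Suppose that $\{F_1,F_2\}$ is such an anchor. We first show that no piece touches both $F_1$ and $F_2$. For components of $P$ this is part of the definition of an anchor. Pieces outside $D$ touch neither set, by (C1).

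Suppose that a component $C$ of $Q$ touches both. Take a shortest path in $\widehat G$ from $F_1$ to $F_2$ whose interior vertices are singletons of $C$. It has at least two interior vertices, because $F_1$ and $F_2$ are non-adjacent and have no common neighbour in $\widehat B$. Extend it at each end by a neighbour in $\widehat A$. The result is an induced path on at least six vertices, contrary to Lemma 9.

Next, each $F_i$ touches some component $C_i\in\mathcal H$ of $Q$. It is not contained in $C_i$, because it also touches $P$. As $F_i$ is connected, it contains a vertex $u_i\in N(C_i)$. This vertex is not in $I$, and it is a connector:

- If $u_i\in T$, then $F_i=\{u_i\}$. So $u_i$ has a neighbour in $P$ as well as in $C_i$.
- If $u_i\notin T$, then $u_i$ has a neighbour in $I\cap T$, since otherwise $I\cup\{u_i\}$ would be a heavier feasible set. That neighbour forms a piece different from $C_i$.

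The vertices $u_1,u_2$ are distinct and non-adjacent, because $F_1$ and $F_2$ are anticomplete. No piece is adjacent to both. Hence $L(u_1)$ and $L(u_2)$ are anticomplete, and $u_1,u_2$ form an $\mathcal H$-pair in $D$. This contradicts the choice of $D$ and proves the claim.

By Lemma 5, some $\mathcal Z\in\mathcal S_2(\widehat G)$ contains $\widehat A$ and avoids $\widehat S$. By Lemma 6, step 2 computes $\operatorname{opt}(D)$ for this $\mathcal Z$. All sets computed in step 2 are feasible subsets of $D$, so $I_D=\operatorname{opt}(D)=I\cap D$. The components of this set include a member of $\mathcal H$, which is therefore added to $\mathcal F$. ∎

## 7. Proof of Theorem 1

**The algorithm.** Let $G$ be $(sP_2+P_6)$-free, and put $k=s+6$. Compute the following feasible sets, and return the complement of the heaviest.

1. For each $Z\in\mathcal A(G)$, given by Lemma 3 with $H=P_6$, compute $\operatorname{opt}(Z)$ by Proposition 10.
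2. For each $Z\in\mathcal S_k(G)$, compute a maximum-weight independent set $J$ of $G[Z\cap T]$ by Fact A. Then compute $\operatorname{cut}(J,V)$.

All these sets $Z$ are $P_6$-free, so the running time is polynomial.

For correctness, let $I=\operatorname{opt}(V)$, $A=I\cap T$ and $B=I\setminus T$. Then $A$ is independent and anticomplete to $B$.

If $(A,B)$ has a $k$-anchor, then some $Z\in\mathcal A(G)$ contains $I$, and step 1 finds $I$.

Otherwise, Lemma 5 gives a set $Z\in\mathcal S_k(G)$ that contains $A$ and avoids $N(A)\cap N(B)$. Apply Lemma 6 with $D=V$, $P=A$, $Q=B$, and with $\mathcal Z$ the family of singletons of $Z\cap T$. It shows that step 2 finds $I$.

**The dichotomy.** Both decision problems belong to NP. If $H$ contains a cycle, an induced claw or an induced $2P_3$, then already unweighted SVC is NP-complete on $H$-free graphs [6].

Otherwise $H$ is a disjoint union of paths, at most one of which has more than two vertices. That path has at most six vertices, because $P_7$ contains an induced $2P_3$. Hence $H$ is an induced subgraph of $sP_2+P_6$ for some $s$. Every $H$-free graph is then $(sP_2+P_6)$-free, and the algorithm applies. ∎

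The exponent of the running time is large and depends on $s$. We have not tried to optimise it.

## References

1. A. Agrawal, P. T. Lima, D. Lokshtanov, P. Rzążewski, S. Saurabh, R. Sharma. Odd Cycle Transversal on $P_5$-free graphs in polynomial time. Preprint, 2024.
2. E. Balas, C. S. Yu. On graphs with polynomially solvable maximum-weight clique problem. *Networks* 19 (1989), 247–253.
3. A. Brandstädt, R. Mosca. Maximum weight independent set for $\ell$claw-free graphs in polynomial time. *Discrete Appl. Math.* 237 (2018), 57–64. arXiv:1602.05838.
4. N. Brettell, M. Johnson, G. Paesani, D. Paulusma. Computing subset transversals in $H$-free graphs. arXiv:2005.13938.
5. N. Brettell, M. Johnson, D. Paulusma. Computing weighted subset transversals in $H$-free graphs. WADS 2021; arXiv, July 2020.
6. N. Brettell, J. J. Oostveen, S. Pandey, D. Paulusma, J. Rauch, E. J. van Leeuwen. Computing subset vertex covers in $H$-free graphs. arXiv:2307.05701.
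7. G. Ding, P. Seymour, P. Winkler. Bounding the vertex cover number of a hypergraph. *Combinatorica* 14 (1994), 23–34.
8. E. Galby, P. T. de Lima, A. Munaro, A. Nikabadi. Odd Cycle Transversal on $H$-free graphs. arXiv:2609.30900.
9. P. Gartland, D. Lokshtanov. Independent set on $P_k$-free graphs in quasi-polynomial time. FOCS 2020. arXiv:2005.00690.
10. P. Gartland, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, P. Rzążewski. Finding large induced sparse subgraphs in $C_{>t}$-free graphs in quasipolynomial time. STOC 2021.
11. A. Grzesik, T. Klimošová, M. Pilipczuk, M. Pilipczuk. Polynomial-time algorithm for Maximum Weight Independent Set on $P_6$-free graphs. *ACM Trans. Algorithms* 18 (2022), 4:1–4:57. Theorem numbers refer to arXiv:1707.05491.
12. M. Habib, C. Paul. A survey of the algorithmic aspects of modular decomposition. *Comput. Sci. Rev.* 4 (2010), 41–59.
13. V. Lozin, M. Milanič. A polynomial algorithm to find an independent set of maximum weight in a fork-free graph. *J. Discrete Algorithms* 6 (2008), 595–604.
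14. V. Lozin, R. Mosca. Maximum regular induced subgraphs in $2P_3$-free graphs. *Theoret. Comput. Sci.* 460 (2012), 26–33.
15. A. Nikabadi, P. Rzążewski. Induced packing treewidth. arXiv:2607.07595.
16. S. Tsukiyama, M. Ide, H. Ariyoshi, I. Shirakawa. A new algorithm for generating all the maximal independent sets. *SIAM J. Comput.* 6 (1977), 505–517.
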